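\documentclass[amsmath,amssymb,onecolumn,prb]{revtex4}
\newcommand{\um}{{\sf u}_m}
\newcommand{\tv}{\tilde v}
\newcommand{\ext}{\mathop{\rm ext}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\tr}{\mathop{\rm tr}}

\begin{document}

\title{All cumulants of the renormalized potential of glassy random manifolds:\\ How replica symmetry breaking shapes the cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the joint generating function of all cumulants of the renormalized potential $\hat V(v)$ of a $d$-dimensional pinned elastic manifold with $N\to\infty$ components. Here $\hat V(v)$ is the free energy in a quadratic well centered at $v$. In the glass phase and for $v^2\sim N$, its dependence on $v$ had been determined only for the second cumulant. For any number of wells, uniform or not, and at any temperature, we find that the generating function is the stationary value of an explicit function of a matrix with one row per well. Replica symmetry breaking (RSB) enters only through the mean free energy, evaluated at self-consistently shifted masses. For continuous RSB the short-distance singularity of all cumulants obeys a universal algebraic equation, which we solve for two wells. Every even cumulant of $\hat V(v)-\hat V(0)$ contains a term $|v|^3$. From the fourth cumulant on this is stronger than the singularity due to shocks, and we trace it to a new anomaly. The higher cumulants cross over to those of the single-shock regime on a new scale, $v^2\sim N^{1/3}$. We also close the functional renormalization group flow for non-uniform $v$. The derivation uses the replica saddle-point method.
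\end{abstract}
\maketitle

\section{Introduction}

The free energy of a pinned elastic manifold held in a quadratic well is a random function $\hat V(v)$ of the position of the well. This renormalized potential is the object described by the functional renormalization group (FRG)~\cite{Fisher,PLD}. Its second cumulant is the running disorder correlator, whose cusp is usually attributed to shocks, i.e., jumps between metastable states~\cite{BBM,PLD}. Shocks also constrain the higher cumulants, so these provide a test of that picture. The test is possible when the number $N$ of components is infinite, since the model is then solved by the replica symmetry breaking (RSB) saddle point of M\'ezard and Parisi (MP)~\cite{MP}.

Le Doussal, M\"uller and Wiese (LMW)~\cite{LMW} computed the second cumulant in this limit. They found a single-shock regime $v^2\sim L^{-d}$ and a thermodynamic regime $v^2\sim N$, whose leading terms match. For continuous RSB there is a cusp in both, and they ascribed the second one to shocks of size $\sqrt N$. They left open the higher cumulants, and the FRG flow for non-uniform $v$.

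Some parts of this problem are understood. Shock statistics in the single-shock regime have been worked out for Burgers turbulence and for spin glasses~\cite{BMP,YR,LMW2}. For $v^2\sim N$, Le Doussal and Wiese~\cite{LW} wrote a matrix equation for the full effective action. They solved it recursively up to the fourth cumulant, without spontaneous RSB. Fyodorov, Lacroix-A-Chez-Toine and Le Doussal~\cite{FLL} obtained, with RSB, the large deviations of the ground-state energy in a \emph{single} well. A mass shifted by the bias already appears in their formulas. Ben Arous and Kivimae~\cite{BAK} proved a Parisi formula for the mean free energy. To our knowledge, the $v$-dependence of the cumulants beyond the second has not been derived in the glass phase for $v^2\sim N$.

Here we obtain all of them. Our main result, Eq.~(\ref{main}), is their joint generating function for any number of wells. Its quadratic term is the result of LMW, and its one-well case at $T=0$ is the quantity studied in Ref.~\cite{FLL}. For continuous RSB we then extract the cusp to all orders, Eqs.~(\ref{cusp})--(\ref{twowell}). For the increment $\delta\hat V=\hat V(v)-\hat V(0)$ the outcome is
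\begin{equation}\label{summary}
\ln\overline{e^{-s\,\delta\hat V}}\simeq \frac{L^d\Delta_0v^2}{2}\,s^2+
\begin{cases}
\ln\dfrac{\pi t}{\sin\pi t}-\ln\dfrac{\pi Ts}{\sin\pi Ts}, & v^2=O(N^0),\ L^dv^2\gg1,\\[3mm]
-\left(|v|/v_\times\right)^3\,t^2\sqrt{1-t^2}, & v^2=Nz,\ z\ll1 .
\end{cases}
\end{equation}
Here $t=sT/\um$, while $\um$ and $\Delta_0/T$ are the length and height of the lowest plateau of the MP self-energy, and $v_\times\propto N^{1/6}$. The terms of order $s^2$ are those of LMW. The remaining terms of the second line show that the thermodynamic cusp does not have the structure produced by shocks.

Our derivation is a replica calculation, not a mathematical proof. Its assumptions are those of LMW: the continuation in the numbers of replicas, Parisi's ansatz within each well, and constant couplings between different wells. We check the replicon stability of the last one. As in other large-deviation calculations~\cite{Kondor,Rizzo,FLL}, we keep the numbers of replicas finite.

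Section~\ref{s:model} defines the model and states the known results that we use. Section~\ref{s:small} gives the large-$v$ end of the single-shock regime. Section~\ref{s:large} derives the main result and its consequences, and Section~\ref{s:disc} concludes.

\section{Model, observables and previous results}\label{s:model}

\subsection{Model}

The field $u_x\in\mathbb R^N$ lives on a periodic lattice of $L^d$ sites. In a well centered at $v_x$ its energy is
\begin{equation}
H[u;v]=\tfrac12(u-v)\cdot K(u-v)+\sum_xV_x(u_x),\qquad
\overline{V_x(u)V_{x'}(u')}=\delta_{xx'}\,NB\big(|u-u'|^2/N\big).
\end{equation}
The potential is Gaussian with zero mean, and $B$ is non-constant and completely monotone. Long-range disorder, for which only $-B'$ is completely monotone, is covered as long as one considers differences of free energies. The kernel $K=g^{-1}$ has Fourier transform $p^2+m^2$, where $p^2$ stands for the lattice dispersion. We write $\int_p=L^{-d}\sum_p$ and $I_n(m^2)=\int_p(p^2+m^2)^{-n}$. The limit $N\to\infty$ is taken first.

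Since $B$ is convex, we can write
\begin{equation}\label{legendre}
B(z)=\max_\Delta\left[B^*(\Delta)-\tfrac12\Delta z\right],\qquad B^{*\prime}(\Delta)=\tfrac12D(\Delta),
\end{equation}
where $D$ is the inverse function of $-2B'$. It is decreasing and convex.

\subsection{Summary of previous studies}

Let ${\cal F}[K]$ be the mean free energy per component at $N=\infty$, for an arbitrary kernel $K$. For the kernel above, ${\cal F}=L^df(m^2)$, and $2f'$ is the mean-square displacement per component. Primes on $f$ and $\Delta_0$ denote derivatives with respect to $m^2$.

The MP self-energy $\sigma({\sf u})$ is constant for ${\sf u}<\um$. For one-step RSB $\um$ is the break point, and without RSB $\um=1$. We set
\begin{equation}
\Delta_0=T\sigma(0),\qquad s_*=\um/T .
\end{equation}
In the glass phase both have finite limits at $T=0$. We use the following results of Refs.~\cite{MP,LW,LMW}. The saddle-point equation of the lowest plateau and its stability condition are
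\begin{equation}\label{plateau}
D(\Delta_0)+2I_2\Delta_0=4f',\qquad D'(\Delta_0)+2I_2\le0 .
\end{equation}
For continuous RSB, and for its marginal one-step limit, the inequality is saturated throughout the glass phase. We call such a phase \emph{marginal}. In it $\Delta_0'=1/s_*$, and differentiating (\ref{plateau}) gives
\begin{equation}\label{marginal}
D'(\Delta_0)=-2I_2,\qquad D''(\Delta_0)=4s_*I_3,\qquad f''=-I_3\Delta_0 .
\end{equation}
In a general phase $f''=-I_3\Delta_0-A(m)/8m^2$, where $A(m)$ is the anomalous amplitude in the FRG equation of LMW.

For a uniform displacement with $v^2=Nz$, the second cumulant of $\hat V$ is $NL^dR(z)$. The result of LMW is $R'(z)=-\Delta(z)/2$, where $\Delta(z)\le\Delta_0$ solves
\begin{equation}\label{LMWeq}
D(\Delta)+2I_2\Delta=4f'+z .
\end{equation}

\subsection{Observable studied here}

The renormalized potential is defined by $e^{-\hat V[v]/T}=\int{\cal D}u\,e^{-H[u;v]/T}$, with a factor $(2\pi T)^{-1/2}$ per coordinate in the measure. For $k$ wells $v_a=\sqrt N\,\tv_a$ in the same sample we study
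\begin{equation}\label{defPsi}
\Psi(s_1,\dots,s_k)=\lim_{N\to\infty}\frac1N\ln\overline{\exp\Big(-\sum_{a=1}^ks_a\hat V[v_a]\Big)} .
\end{equation}
By the large-$N$ cumulants we mean those generated by the Taylor series of $N\Psi$. The Legendre transform of $\Psi$ gives the joint large-deviation function of the $k$ free energies near their typical values.

\section{Regime of small $v$, $v^2=O(1)$}\label{s:small}

In this regime the MP saddle point is not deformed, and the law of $\hat V$ follows from the known hierarchical construction of the Gibbs measure~\cite{Ruelle,MP,BMP}. For later comparison we need its limit at large uniform $v$, in the glass phase. The construction gives
\begin{equation}
e^{-\hat V(v)/T}=C\,e^{v\cdot F_0/T}\,Z(v),\qquad Z(v)=\sum_\alpha w_\alpha Y_\alpha(v).
\end{equation}
The factor $C$ does not depend on $v$. The force $F_0$, common to all states, is Gaussian with variance $L^d\Delta_0$ per component. The weights $w_\alpha$ of the largest clusters form a Poisson process of intensity $w^{-1-\um}dw$. The $Y_\alpha$ are independent copies of a process $Y$, which contains the position of a cluster and all its internal levels. For continuous RSB one uses a finite-step approximant; the answer below depends only on its first break point.

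The Poisson average gives
\begin{equation}
\overline{e^{-\sum_a\lambda_aZ(v_a)}}=\exp\Big(-c\,\overline{\big[\textstyle\sum_a\lambda_aY(v_a)\big]^{\um}}\Big).
\end{equation}
Weighting by $Y(v_a)^{\um}$ shifts the Gaussian position of the cluster in proportion to $v_a$. At large separations these $k$ weighted measures cease to overlap, and the exponent tends to $-c'\sum_a\lambda_a^{\um}$. The constant $c'$ is the same for all $a$ by translation invariance. Thus the $Z(v_a)$ become independent stable variables, with moments $\overline{Z^n}=c'^{\,n/\um}\Gamma(1-n/\um)/\Gamma(1-n)$. For $\sum_as_a=0$ the constants drop out, and
\begin{equation}\label{smallv}
\ln\overline{e^{-\sum_as_a\hat V(v_a)}}\simeq\frac{L^d\Delta_0}2\Big|\sum_as_av_a\Big|^2+\sum_a\ln\frac{\Gamma(1-s_a/s_*)}{\Gamma(1-Ts_a)} .
\end{equation}
For $s_1=-s_2$ this is the first line of (\ref{summary}). At order $s^2$ it reproduces the constant $\frac{\pi^2}{6}(s_*^{-2}-T^2)$ found by LMW.

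\section{Regime $v^2\sim N$}\label{s:large}

\subsection{General saddle point}

We attach $n_a=Ts_a$ replicas to well $a$. Indices $i,j$ run over all $n=\sum_an_a$ replicas. After averaging over $V$, we linearize $B$ with (\ref{legendre}) and integrate over $u$. Then $\Psi$ is the stationary value, with respect to the symmetric matrices $\Delta_{ij}(x)$, of
\begin{equation}\label{action}
\Phi=\frac1{2T^2}\sum_x\Big[nB(0)+\sum_{i\ne j}B^*(\Delta_{ij}(x))\Big]-\frac12\ln\det{\cal M}-\frac1{2T}\,\tv\cdot(K-K{\cal M}^{-1}K)\,\tv .
\end{equation}
Here ${\cal M}=K+{\cal L}(\Delta)/T$ acts on sites and replicas, and ${\cal L}(\Delta)_{ij}=\delta_{ij}\sum_l\Delta_{il}-\Delta_{ij}$. For $i$ in group $a$ and $j$ in group $b$ we take
\begin{equation}\label{ansatz}
\Delta_{ij}(x)=\Delta_{ab}(x)+\delta_{ab}E^a_{ij}(x),
\end{equation}
where $E^a$ is a Parisi matrix whose lowest plateau vanishes. Thus $E^a$ consists of identical diagonal blocks, and their number is proportional to $n_a$. We define
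\begin{equation}\label{defs}
\mu_a(x)=\sum_bs_b\Delta_{ab}(x),\quad K_a=K+\mu_a,\quad \hat s={\rm diag}(s_a),\quad G={\rm diag}(K_a^{-1}),\quad \Omega={\rm diag}(\mu_a)-\Delta\hat s ,
\end{equation}
where $\Delta$ now denotes the $k\times k$ matrix $\Delta_{ab}(x)$, acting diagonally on sites.

\subsubsection{Splitting the action}

The operator ${\cal M}$ preserves the space of vectors that are constant on each group, where it acts as $K+\Omega$. It also preserves the vectors supported on group $a$ with zero sum, where it acts as $K_a+{\cal L}(E^a)/T$. Since ${\cal L}(E^a)$ annihilates constants,
\begin{equation}\label{det}
\ln\det{\cal M}=\ln\det(K+\Omega)+\sum_a\big[n_a\ell(K_a,E^a)-\ln\det K_a\big],
\end{equation}
where $n_a\ell(K,E^a)=\ln\det[K+{\cal L}(E^a)/T]$. Similarly, on each site,
\begin{equation}
\sum_{i\neq j\in a}B^*(\Delta_{ij})=n_a^2B^*(\Delta_{aa})+n_a\,b(\Delta_{aa},E^a),\qquad
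b(\Delta,E)=-B^*(\Delta)+\sum_{j(\ne i)}\big[B^*(\Delta+E_{ij})-B^*(\Delta)\big].
\end{equation}
Both $\ell$ and $b$ are computed inside one block of $E^a$, so \emph{they do not depend on $n_a$}. The same is then true of
\begin{equation}\label{phi}
\phi(K,\Delta,E)=\frac T2\ell(K,E)-\frac1{2T}\sum_x\big[B(0)+b(\Delta,E)\big]-\frac12\sum_xK^{-1}_{xx}\Delta(x).
\end{equation}
Using $1-G\Delta\hat s=G(K+\Omega)$, we can rewrite (\ref{action}) exactly as
\begin{equation}\label{split}
\Phi=-\sum_as_a\,\phi(K_a,\Delta_{aa},E^a)+U(\Delta),
\end{equation}
where
\begin{equation}\label{U}
U(\Delta)=\frac12\sum_{x}\sum_{ab}s_as_bB^*(\Delta_{ab}(x))-\frac12\Tr\big[\ln(1-G\Delta\hat s)+G\Delta\hat s\big]-\frac12\,\tv\cdot\hat s\big[K-K(K+\Omega)^{-1}K\big]\tv .
\end{equation}
The trace runs over sites and wells, and the term $\Tr G\Delta\hat s$ compensates the last term of (\ref{phi}). For a single well $U=O(s^2)$, so $\Phi=-s\phi(K,\Delta,E)+O(s^2)$. This identifies $\phi$ as the MP free-energy functional, whose stationary value is ${\cal F}[K]$.

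\subsubsection{Eliminating the Parisi matrices}

Varying (\ref{action}) gives $D(\Delta_{ij}(x))=\langle|u_{ix}-u_{jx}|^2\rangle/N$, where the average is taken with the Gaussian weight. If $i$ and $j$ belong to the same group, $u_i-u_j$ lies in the zero-sum sector of that group. Its mean vanishes, and its variance is fixed by $K_a+{\cal L}(E^a)/T$. The equations within group $a$ are therefore the MP equations for the kernel $K_a$. The break points appear only in $\phi$, so they obey the MP equations too.

Hence each group is in ordinary equilibrium, with its squared mass shifted by $\mu_a$, and $\phi={\cal F}[K_a]$. Because $\phi$ is stationary, its derivative with respect to $K_a$ is also that of ${\cal F}$. Replacing $\phi$ by ${\cal F}$ thus leaves the equations for $a\neq b$ unchanged. We arrive at
\begin{equation}\label{main}
\boxed{\ \Psi(s_1,\dots,s_k)=\ext_{\Delta_{ab}(x)}\Big\{-\sum_as_a\,{\cal F}\Big[K+\sum_bs_b\Delta_{ab}\Big]+U(\Delta)\Big\}\ }
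\end{equation}
with $U$ given by (\ref{U}). The extremum may include the diagonal entries. Indeed, the derivative of the brace with respect to $\Delta_{aa}(x)$ is
\begin{equation}
\frac{s_a^2}4\Big[D(\Delta_{aa}(x))+2(K_a^{-1}\Delta_{aa}K_a^{-1})_{xx}-4\frac{\partial{\cal F}}{\partial K_{xx}}[K_a]\Big],
\end{equation}
which vanishes by the plateau equation (\ref{plateau}) written for $K_a$.

Equation (\ref{main}) holds for any RSB scheme, provided each $n_a$ is smaller than the first break point of its group. This includes a neighborhood of $s=0$. Temperature enters only through ${\cal F}$, so the limit $T\to0$ at fixed $s_a$ is immediate.

The mass shift has a simple origin. The bias in (\ref{defPsi}) shifts the potential by $-N\sum_bs_b\langle B(|u-u_b|^2/N)\rangle$. Linearized in the squared distance, this ties copy $a$ to copy $b$ with a spring of stiffness $s_b\Delta_{ab}$.

\subsection{Analysis for uniform wells}

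For uniform wells ${\cal F}[K_a]=L^df(m^2+\mu_a)$, so a single function of one variable carries all the information on RSB. In a marginal phase, Eqs.~(\ref{plateau}) and (\ref{marginal}) give $\Delta_0$ and $f'$ directly in terms of $B$. Equation (\ref{main}) is then fully explicit, apart from the constant that fixes the mean of $\hat V$.

We set $z_{ab}=|\tv_a-\tv_b|^2$ and $\Psi=L^d(-f\sum_as_a+\psi_2+\psi_3+\cdots)$, where $\psi_j$ has degree $j$ in $s$. We stay away from the phase boundaries, where $f$ is singular.

\subsubsection{Second cumulant and choice of the branch}

At second order the entries of $\Delta$ decouple, and $\psi_2=\frac12\sum_{ab}s_as_bR(z_{ab})$ with
\begin{equation}\label{R}
R(z)=\ext_\Delta\Big[B^*(\Delta)-\big(2f'+\tfrac z2\big)\Delta+\tfrac12I_2\Delta^2\Big]=B\big(D(\Delta(z))\big)-\tfrac12I_2\Delta(z)^2 .
\end{equation}
The stationarity condition is the LMW equation (\ref{LMWeq}).

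This fixes the branch of (\ref{main}): $\Delta_{aa}=\Delta_0(m^2+\mu_a)$, and $\Delta_{ab}\to\Delta(z_{ab})$ as $s\to0$. For $z_{ab}>0$, convexity of $D$ and (\ref{plateau}) give $D'(\Delta_{ab})+2I_2<0$ at $s=0$. The off-diagonal equations, divided by $s_as_b$, thus have an invertible Jacobian. They determine $\Delta_{ab}$ uniquely as a power series in $s$.

The same inequality controls the stability of (\ref{ansatz}). Take a fluctuation of the block $(a,b)$ with vanishing row and column sums. By (\ref{action}), its eigenvalue is proportional to $-D'(\Delta_{ab})$ minus twice a bubble made of one zero-sum propagator from each group. The largest such propagators are $K_a^{-1}$ and $K_b^{-1}$, and the bubble is largest at zero momentum. The smallest replicon eigenvalue is therefore
\begin{equation}\label{replicon}
\lambda_{ab}=-D'(\Delta_{ab})-2\int_p\frac1{(p^2+m^2+\mu_a)(p^2+m^2+\mu_b)} ,
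\end{equation}
which is positive near $s=0$.

\subsubsection{Checks with a single well}

For $k=1$, let $M$ solve $M=m^2+s\Delta_0(M)$. Then (\ref{main}) gives $\Psi=L^d\psi^{(1)}(s)$ with
\begin{equation}\label{one}
\psi^{(1)}(s)=-sf(M)+\frac{s^2}2B^*(\Delta_0(M))+\frac12\int_p\Big[\ln\frac{p^2+M}{p^2+m^2}-\frac{M-m^2}{p^2+M}\Big].
\end{equation}
It passes three checks.

(a) Its second derivative at $s=0$ is $R(0)$ from (\ref{R}). At $T=0$ this is the variance found in Ref.~\cite{FLL} for every RSB scheme.

(b) Without RSB and at $T=0$ one has $\Delta_0=-2B'(0)$ and $f=-\Delta_0I_1/2$. Then $\psi^{(1)}=\frac12s^2B(0)+\frac12\int_p\ln[1+s\Delta_0/(p^2+m^2)]$, which agrees with the Kac--Rice expression of Ref.~\cite{FLL}.

(c) Without RSB and at $T>0$ one has $D(\Delta_0)=2TI_1$ and $f=\frac T2\int_p\ln(p^2+m^2)-[B(0)-B(2TI_1)]/2T$. At $s=1/T$ the dependence on $M$ cancels, and we obtain the exact annealed value $B(0)/2T^2-\frac12\int_p\ln(p^2+m^2)$.

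\subsubsection{Higher cumulants and a new anomaly}

By (\ref{main}), the cumulant of order $j$ depends on RSB only through $f',\dots,f^{(j-1)}$. At third order, stationarity allows us to keep $\Delta_{ab}=\Delta(z_{ab})$:
\begin{equation}\label{third}
\psi_3=-\frac{f''}2\sum_as_a\mu_a^2-\frac{I_3}2\sum_{ab}s_as_b\mu_a\Delta_{ab}^2+\frac{I_3}6\tr(\Delta\hat s)^3+\frac1{2m^2}\sum_as_a\Big|\sum_bs_b\Delta_{ab}(\tv_a-\tv_b)\Big|^2 .
\end{equation}
This involves no anomaly other than $A(m)$. In a marginal phase $f''=-I_3\Delta_0$, just as in the analytic $T=0$ theory of check (b). The third cumulant can then be obtained by inserting the glassy $\Delta(z)$ into the analytic formula.

This continuation fails at the next order. The analytic theory has $f'''=3I_4\Delta_0$, whereas (\ref{marginal}) gives $f'''=3I_4\Delta_0-I_3/s_*$. Since $f'''$ enters $\psi_4$ only through $-\frac16f'''\sum_as_a\mu_a^3$, the fourth cumulant contains the extra term
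\begin{equation}\label{anomaly}
\psi_4^{\rm an}=\frac{I_3}{6s_*}\sum_as_a\Big(\sum_bs_b\Delta(z_{ab})\Big)^3 .
\end{equation}
It is present although $A(m)=0$, and it survives at $T=0$.

\subsection{The cusp to all orders}

If the inequality in (\ref{plateau}) is strict, the Jacobian remains invertible at $z_{ab}=0$. For a replica-symmetric or non-marginal one-step solution, every cumulant is therefore analytic in the $z_{ab}$.

Consider now a marginal phase, and let all $z_{ab}=O(z)$ tend to zero at fixed $s_a$. Put $\bar s=\sum_as_a$, $M=m^2+\bar s\bar\Delta$ and $\bar\Delta=\Delta_0(M)$. In this subsection $s_*$ and $I_n$ are evaluated at $M$, which is assumed to lie in the marginal phase. We introduce
\begin{equation}
e_{ab}=\Delta_{ab}-\bar\Delta,\qquad t_a=\frac{s_a}{s_*},\qquad h_a=\sum_bt_be_{ab},\qquad X_{ab}=\frac{m^4}{M^2}\frac{z_{ab}}{2s_*I_3}.
\end{equation}
The Appendix expands (\ref{main}) in $e$. At $z=0$ the linear and quadratic terms cancel, so $e\sim\sqrt z$. The result is
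\begin{align}
\frac{\Psi}{L^d}&=\psi^{(1)}(\bar s)-\frac{m^2\bar\Delta}{4M}\sum_{ab}s_as_bz_{ab}+s_*^3I_3\,\ext_e{\cal C}(e)+O(z^2),\label{cusp}\\
{\cal C}(e)&=\frac16\Big[\sum_{ab}t_at_b\big(e_{ab}^3-3h_ae_{ab}^2\big)+\sum_at_ah_a^3+\sum_{abc}t_at_bt_c\,e_{ab}e_{bc}e_{ca}\Big]-\frac12\sum_{ab}t_at_bX_{ab}e_{ab}.\label{cubic}
\end{align}
The function ${\cal C}$ is universal: it contains no reference to $d$, $T$ or $B$. Varying it gives
\begin{equation}\label{universal}
(e_{ab}-h_a)^2+(e_{ab}-h_b)^2-\sum_ct_c(e_{ac}-e_{bc})^2=2X_{ab}.
\end{equation}
For $a=b$ this says $e_{aa}=h_a$, which is $\Delta_{aa}=\Delta_0(m^2+\mu_a)$ to first order. The eigenvalue (\ref{replicon}) becomes $2s_*I_3(e_{aa}+e_{bb}-2e_{ab})$, so the stable branch has $e_{ab}\to-\sqrt{X_{ab}}$ as $t\to0$. As ${\cal C}$ is the sum of a cubic and a linear form, its stationary value is two thirds of the linear part, $-\frac13\sum_{ab}t_at_bX_{ab}e_{ab}$. This has degree three in the $\tv_a$ \emph{at every order in $s$}.

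For two wells (\ref{universal}) can be solved in closed form. With $\tau=t_1+t_2$ and $X=X_{12}$, the equations are
\begin{equation}
(1-t_a)(e_{aa}-e_{12})=-(1-\tau)e_{12},\qquad \sum_{a=1,2}(1-t_a)(e_{aa}-e_{12})^2=2X .
\end{equation}
Eliminating $e_{aa}$ gives $(1-\tau)^2(2-\tau)\,e_{12}^2=2X(1-t_1)(1-t_2)$. For $t_1,t_2,\tau<1$ the stable root is the negative one, and
\begin{equation}\label{twowell}
\ext_e{\cal C}=\frac23\,X^{3/2}\,\frac{t_1t_2}{1-\tau}\sqrt{\frac{(1-t_1)(1-t_2)}{1-\tau/2}} .
\end{equation}
The term $t_1t_2$ is the cusp of LMW. The branch points lie at $n_a=\um$, where the lowest plateau of a group disappears. The first poles of (\ref{smallv}) are at the same place.

\subsection{Shocks, and matching of the two regimes}

For the increment $\delta\hat V$ we set $s_1=-s_2=s$, so that $M=m^2$. Equations (\ref{cusp}) and (\ref{twowell}) give the second line of (\ref{summary}), with
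\begin{equation}
v_\times^2=\frac{(18NI_3)^{1/3}}{s_*L^{2d/3}} .
\end{equation}
The odd cumulants of $\delta\hat V$ vanish by symmetry. Expanding the square root, we find the even ones at small $z$:
\begin{equation}\label{kappa}
\kappa_{2j+2}\simeq\frac{(2j+2)!\,(2j-2)!}{2^{2j-1}\,j!\,(j-1)!}\;\frac1{s_*^{2j+2}}\left(\frac{|v|}{v_\times}\right)^3,\qquad j\ge1 .
\end{equation}
In particular $\kappa_4\simeq12s_*^{-4}(|v|/v_\times)^3=8NL^dI_3X^{3/2}/s_*$. The anomaly (\ref{anomaly}) accounts for all of this. Indeed $\mu_1=-\mu_2\simeq s\sqrt X$ gives $\psi_4^{\rm an}=I_3X^{3/2}s^4/3s_*$, which is $\kappa_4s^4/(4!\,NL^d)$.

This behavior is not that of a cusp made by shocks. The increment is the integral of the force $\partial\hat V/\partial\tv$ over an interval of length $\sqrt z$. Suppose that the force is smooth apart from jumps, and that its cumulants divided by $N$ are bounded. Integrating them gives $\kappa_j=O(Nz^{j/2})$, so $\kappa_4=O(Nz^2)$. We find instead $\kappa_4\propto Nz^{3/2}$. Equivalently, the fourth cumulant of the force averaged over the interval diverges as $1/|\tv|$.

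The higher cumulants also modify the matching of the two regimes. At the upper end of the single-shock regime, (\ref{smallv}) gives the constant $\kappa_4=\frac{2\pi^4}{15}(s_*^{-4}-T^4)$. At the lower end of the thermodynamic regime, $\kappa_4\propto|v|^3/\sqrt N$. The two are comparable only for $|v|\sim v_\times$. This is also where the cubic action $NL^ds_*^3I_3{\cal C}$ is of order one, so that its saddle point ceases to dominate. The higher cumulants thus reveal a crossover at $v^2\sim N^{1/3}L^{-2d/3}$. In the second cumulant it is hidden under the much larger term $L^d\Delta_0v^2$.

\subsection{Non-uniform $v$}

Let $z_x=|\tv_{1x}-\tv_{2x}|^2$. The second order of (\ref{main}) gives the covariance $NR[z]$ of two arbitrary wells:
\begin{equation}\label{Rnonlocal}
R[z]=\ext_{\Delta}\Big\{\sum_x\Big[B^*(\Delta_x)-\big(2f'+\tfrac{z_x}2\big)\Delta_x\Big]+\frac12\sum_{xx'}g_{xx'}^2\Delta_x\Delta_{x'}\Big\}.
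\end{equation}
Its stationarity condition is the non-uniform equation of LMW. Because $R$ is stationary in $\Delta$, only its explicit dependence on $z_x$ and $m^2$ needs to be differentiated. This gives $R_x\equiv\partial R/\partial z_x=-\Delta_x/2$ and
\begin{equation}\label{flow}
\partial_{m^2}R=4f''\sum_xR_x+2\sum_{xx'}\big(\partial_{m^2}g_{xx'}^2\big)R_xR_{x'} .
\end{equation}
In a marginal phase $f''=2I_3R_x[0]$, so (\ref{flow}) is a closed FRG equation for the whole functional, including its non-local part.

The cusp exponent depends on the shape of the displacement. Let $L\to\infty$ and write $\sum_xg_{0x}^2e^{ipx}=I_2-\varrho p^2+\cdots$. In a marginal phase, a small and slowly varying $\varphi=\Delta_0-\Delta_x$ obeys
\begin{equation}
2s_*I_3\varphi^2-2\varrho\nabla^2\varphi=z_x ,
\end{equation}
by (\ref{marginal}) and (\ref{Rnonlocal}). If only the hyperplane $x_1=0$ is displaced, $z_x=z\,\delta_{x_1,0}$, the solution is
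\begin{equation}
\varphi=\frac{6\varrho}{s_*I_3(|x_1|+\xi)^2},\qquad \xi^3=\frac{48\varrho^2}{s_*I_3z}.
\end{equation}
The length $\xi$ diverges as $z\to0$, which justifies the gradient expansion. Integrating $\varphi(0)/2$ over $z$ gives the singular part of $R$ per unit area, $\frac3{40}[6/(\varrho s_*I_3)]^{1/3}z^{5/3}$. The singularity is then $|v|^{10/3}$ instead of $|v|^3$.

\section{Discussion and conclusion}\label{s:disc}

For $v^2\sim N$, all cumulants of the renormalized potential follow from the mean free energy as a function of the mass. The second cumulant involves only the first derivative of this function, which explains why LMW found RSB to enter through a single number. Each further cumulant brings in one more derivative.

In a marginal phase the second and third cumulants have the same form as in the analytic $T=0$ theory. The fourth does not, because the lowest plateau moves when the mass is shifted. As a result all even cumulants of $\delta\hat V$ share the same $|v|^3$ singularity, with an energy scale $T/\um$. At finite $N$ the force has finite moments, so $\kappa_4=O(v^4)$ as $v\to0$. The singularity (\ref{kappa}) must then be an intermediate asymptotics, expected for $v_\times\ll|v|\ll\sqrt N$.

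We have not computed the crossover function at $|v|\sim v_\times$, which requires integrating over the soft modes of the cubic action. Nor have we treated biases $s_a\ge s_*$, where the lowest plateau is absent. A proof of (\ref{main}) without replicas also remains open.

\appendix
\section{Expansion near coinciding wells}

Let $\eta_a=\sum_bs_be_{ab}=s_*h_a$ and $\omega={\rm diag}(\eta_a)-e\hat s$. Let ${\bf 1}$ and ${\bf s}$ be the column vectors with entries $1$ and $s_a$. Then $m^2+\mu_a=M+\eta_a$ and $m^2+\Omega=M+\omega-\bar\Delta\,{\bf 1}{\bf s}^T$. Since $\omega{\bf 1}=0$ and ${\bf s}^T\omega=0$, the formulas for a rank-one perturbation give
\begin{equation}\label{rankone}
\det(p^2+m^2+\Omega)=\frac{p^2+m^2}{p^2+M}\det(p^2+M+\omega),\qquad
(m^2+\Omega)^{-1}=(M+\omega)^{-1}+\frac{\bar\Delta}{m^2M}{\bf 1}{\bf s}^T .
\end{equation}

The matrix $Q=\hat s[m^2-m^4(m^2+\Omega)^{-1}]$ is symmetric and has vanishing row sums. The last term of (\ref{U}), per site, is therefore $\frac14\sum_{ab}Q_{ab}z_{ab}$. By (\ref{rankone}) it equals
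\begin{equation}\label{source}
-\frac14\sum_{ab}s_as_bz_{ab}\Big[\frac{m^2}M\bar\Delta+\frac{m^4}{M^2}e_{ab}\Big]+O(ze^2).
\end{equation}
With $w(\eta)=f(M+\eta)+\frac12\bar\Delta I_1(M+\eta)$, the other terms of (\ref{main}), per site, are
\begin{equation}\label{rest}
\frac12\int_p\ln\frac{p^2+M}{p^2+m^2}-\sum_as_aw(\eta_a)+\frac12\sum_{ab}s_as_bB^*(\bar\Delta+e_{ab})+\sum_{j\ge2}\frac1{2j}\int_p\tr(Ge\hat s)^j .
\end{equation}
At $e=0$ this is $\psi^{(1)}(\bar s)$.

Equations (\ref{plateau}) and (\ref{marginal}) give $w'(0)=D(\bar\Delta)/4$ and $w''(\eta)=-I_3(M+\eta)[\Delta_0(M+\eta)-\bar\Delta]$. Up to terms of fourth order,
\begin{align}
w(\eta)-w(0)&=\tfrac14D(\bar\Delta)\eta-\frac{I_3}{6s_*}\eta^3,\\
B^*(\bar\Delta+e)-B^*(\bar\Delta)&=\tfrac12D(\bar\Delta)e-\tfrac12I_2e^2+\tfrac13s_*I_3e^3,\\
\sum_{j\ge2}\frac1{2j}\int_p\tr(Ge\hat s)^j&=\frac14\sum_{ab}s_as_be_{ab}^2\big[I_2-I_3(\eta_a+\eta_b)\big]+\frac{I_3}6\tr(e\hat s)^3 .
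\end{align}
In (\ref{rest}) the linear terms cancel because $\sum_as_a\eta_a=\sum_{ab}s_as_be_{ab}$. The two terms proportional to $I_2$ cancel as well. What remains is
\begin{equation}
\frac{I_3}6\Big[\sum_{ab}s_as_b\big(s_*e_{ab}^3-3\eta_ae_{ab}^2\big)+\frac1{s_*}\sum_as_a\eta_a^3+\tr(e\hat s)^3\Big]+O(e^4).
\end{equation}
Adding (\ref{source}) and substituting $s_a=s_*t_a$ gives (\ref{cusp}) and (\ref{cubic}).

Finally, the expansions in $s$ and in $\sqrt z$ commute. Impose $\Delta_{aa}=\Delta_0(M+\eta_a)$ exactly, and rescale $e$ by $\sqrt z$ at fixed ratios $z_{ab}/z>0$. The off-diagonal equations are then analytic in $(s,\sqrt z)$. At the origin their Jacobian is diagonal, with non-zero entries proportional to $\sqrt{z_{ab}/z}$. By the implicit function theorem, the error $O(z^2)$ in (\ref{cusp}) holds for each cumulant separately.

\end{document}
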